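\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{{\sc Hyers--Ulam stability of convexity of higher order}\thanks{{\it AMS classification:} 26A51, 39B82, 41A29, 41A15. {\it Keywords and phrases:} $k$-monotone functions, Hyers--Ulam stability, Whitney-type estimates, nonnegative splines.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Hyers--Ulam stability problem for $k$-monotone functions on an interval. Suppose that on every set of $N$ points a function is within $\ep$ of some $k$-monotone function. We prove that this forces it to be uniformly within $c(k)\ep$ of a single $k$-monotone function if and only if $N\ge2k-1$ for even $k$, and $N\ge2k-2$ for odd $k\ge3$. In particular, the theorem of Hyers and Ulam on approximately convex functions, in which $N=k+1$, extends to $k=3$ and to no larger $k$. For $k=3$ and continuous functions the best constant is $2$. For all pairs $(k,N)$ without stability we find the exact H\"older exponent that replaces it.
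\end{abstract}

\section{Introduction}
This paper determines when a function that almost satisfies the inequalities of convexity of higher order is close to a function that satisfies them exactly.

Let $I:=[0,1]$, and let $C(I)$ carry the uniform norm $\|\cdot\|$. The uniform norm on a set $J$ is denoted by $\|\cdot\|_J$. A function $\varphi$ on an interval is called $k$-monotone (convex of order $k-1$, in the terminology of Popoviciu) if its divided differences
\[
[x_0,\dots,x_k;\varphi]:=\sum_{i=0}^k\frac{\varphi(x_i)}{\prod_{j\ne i}(x_i-x_j)}
\]
are nonnegative for all distinct $x_0,\dots,x_k$. Thus, $1$-monotone means nondecreasing and $2$-monotone means convex. On an open interval and for $k\ge2$, $\varphi$ is $k$-monotone if and only if $\varphi^{(k-2)}$ exists and is convex (see \cite{P2}). Let $\M_k$ be the cone of $k$-monotone functions in $C(I)$, and for $f\in C(I)$ put
\[
d_k(f):=\inf_{\varphi\in\M_k}\|f-\varphi\|,\qquad
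d_{k,N}(f):=\sup_{S\subset I,\ |S|\le N}\ \inf_{\varphi\in\M_k}\|f-\varphi\|_S .
\]
Clearly, $d_{k,N}(f)\le d_k(f)$. Our question is for which $k$ and $N\ge k+1$ one has the converse estimate
\begin{equation}\label{main}
d_k(f)\le c(k)\,d_{k,N}(f),\qquad f\in C(I).
\end{equation}

The case $N=k+1$ is the stability problem in its classical form. Indeed, interpolating the values $f(x_i)\pm\ep$ by a polynomial of degree $\le k$, one sees that $d_{k,k+1}(f)\le\ep$ if and only if
\begin{equation}\label{hu}
[x_0,\dots,x_k;f]\ge-\ep\sum_{i=0}^k\frac1{\prod_{j\ne i}|x_i-x_j|}\quad\text{for all distinct }x_0,\dots,x_k.
\end{equation}
For $k=2$ this is the inequality $f(\lambda x+(1-\lambda)y)\le\lambda f(x)+(1-\lambda)f(y)+2\ep$.

The equality $d_1=d_{1,2}$ is elementary. In 1952 Hyers and Ulam \cite{HU} proved their theorem on approximately convex functions, which in one variable says that $d_2=d_{2,3}$. This also follows from the sandwich theorem of Baron, Matkowski and Nikodem \cite{BMN}; for the best constants in several variables see \cite{DHR}.

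There is a parallel question for equidistant points. Let
\[
\Delta_t^kf(x):=\sum_{i=0}^k(-1)^{k-i}\binom ki f(x+it),
\]
and let $\omega_k(f)$ and $\omega_k^-(f)$ be the suprema of $|\Delta_t^kf(x)|$ and of $-\Delta_t^kf(x)$, respectively, over $0\le x\le x+kt\le1$. Whitney \cite{W} proved that $f\in C(I)$ is within $c(k)\omega_k(f)$ of a polynomial of degree $<k$. The one-sided version of his inequality would be
\begin{equation}\label{wh}
d_k(f)\le c(k)\,\omega_k^-(f),\qquad f\in C(I).
\end{equation}
For $k=2$ it follows from the theorem of Ng and Nikodem \cite{NN} on approximately midconvex functions.

To our knowledge, the validity of \eqref{main} and of \eqref{wh} has been open for every $k\ge3$. We decide it in all cases, and where these estimates fail we find the sharp substitutes.

\begin{remark}
The arguments for $k\le2$ do not carry over, since for $k\ge3$ the maximum of two $k$-monotone functions need not be $k$-monotone. Moreover, finitely many data with nonnegative $k$th divided differences need not have a $k$-monotone extension (see \cite{P1}, \cite{KS} and \cite{PW}). Cibulka, Matou\v sek and Pat\'ak \cite{CMP} even constructed arbitrarily large finite sets of data with no $3$-monotone interpolant, all of whose proper subsets have one. Hence it is essential in \eqref{main} that $f$ is given on a whole interval.
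\end{remark}

\section{Main results}
For $k=3$ the theorem of Hyers and Ulam remains true, at the price of a factor $2$.
\begin{theorem}\label{T1}
If $f\in C(I)$, then $d_3(f)\le2\,d_{3,4}(f)$.
\end{theorem}
This factor is unavoidable.
\begin{theorem}\label{N1}
For every $A<2$ there is $f\in C(I)$ such that $d_3(f)>A\,d_{3,4}(f)$.
\end{theorem}
For general $k\ge3$, put
\[
N_k:=\begin{cases}2k-1,&k\text{ even},\\ 2k-2,&k\text{ odd}.\end{cases}
\]
\begin{theorem}\label{T2}
Let $k\ge3$ and $N\ge N_k$. Then \eqref{main} holds.

Moreover, let $\ep>0$ and let $f$ be an arbitrary real function on an open interval $\Omega$, bounded or not. If on every set of $N_k$ points $f$ is within $\ep$ of some function that is $k$-monotone on $\Omega$, then there is a $k$-monotone $\varphi$ such that $|f-\varphi|\le c(k)\ep$ on $\Omega$.
\end{theorem}
With fewer points we have an estimate of H\"older type.
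\begin{theorem}\label{T3}
Let $k\ge4$ and $k+1\le N<N_k$, and put
\begin{equation}\label{alpha}
\alpha:=\frac2{k-1}\left\lfloor\frac{N-k+1}2\right\rfloor<1.
\end{equation}
If $f\in C(I)$, then
\[
d_k(f)\le c(k)\,d_{k,N}(f)^{\alpha}\,\omega_k(f)^{1-\alpha}.
\]
\end{theorem}
The exponent $\alpha$ is exact, so that \eqref{main} fails for all these pairs.
\begin{theorem}\label{N2}
Let $k$, $N$ and $\alpha$ be as in Theorem $\ref{T3}$. There is $c(k)>0$ such that for every $0<\ep\le1$ some $f\in C(I)$ satisfies
\[
\omega_k(f)\le1,\qquad d_{k,N}(f)\le\ep\qquad\text{and}\qquad d_k(f)\ge c(k)\,\ep^{\alpha}.
\]
\end{theorem}
Finally, we answer the question for equidistant points.
\begin{theorem}\label{T4}
Let $k\ge3$. If $f\in C(I)$, then
\[
d_k(f)\le c(k)\,\omega_k^-(f)^{\frac2{k-1}}\,\omega_k(f)^{\frac{k-3}{k-1}}.
\]
\end{theorem}
\begin{remark}
Since $\omega_k^-(f)\le2^kd_{k,k+1}(f)$, Theorem $\ref{N2}$ shows that the exponent in Theorem $\ref{T4}$ is exact. Thus \eqref{wh} holds if and only if $k\le3$. The proof in Section $6$ also shows that for $k\ge4$ the function
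\[
2x_+^{k-1}-(x-1)_+^{k-1}
\]
satisfies \eqref{hu} on $\R$ with a finite $\ep$, while its difference from every $k$-monotone function on $\R$ is unbounded.
\end{remark}
The table collects the answers. A plus sign means that \eqref{main} is true. A number means that \eqref{main} is false, and gives the exact H\"older exponent.
\[
\begin{array}{c|ccccccccc}
N&\vdots&\vdots&\vdots&\vdots&\vdots&\vdots&\vdots&\vdots&\\
k+7,\ k+8&+&+&+&+&+&+&+&+&\cdots\\
k+5,\ k+6&+&+&+&+&+&+&+&6/7&\cdots\\
k+3,\ k+4&+&+&+&+&+&4/5&2/3&4/7&\cdots\\
k+1,\ k+2&+&+&+&2/3&1/2&2/5&1/3&2/7&\cdots\\ \hline
&1&2&3&4&5&6&7&8&k
\end{array}
\]
A change of behavior between $k=3$ and $k=4$ is known also in shape preserving approximation (see \cite{KL}).

\section{Nonnegative splines}
From now on $k\ge3$, and $c,c_1,c_2$ are positive constants that depend only on $k$. The value of $c$ may change from line to line.

For a finite signed measure $\mu$ we write $\mu(f):=\int f\,d\mu$, and $\|\mu\|$ for its total variation. Suppose that $\mu$ has compact support and annihilates the polynomials of degree $<k$. Its {\it kernel} is
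\begin{equation}\label{ker}
g(t):=\int_{x>t}(x-t)^{k-1}\,d\mu(x)=-\int_{x\le t}(x-t)^{k-1}\,d\mu(x),\qquad t\in\R.
\end{equation}
The kernel has compact support, $g^{(k-2)}$ is Lipschitz, and $g^{(k-1)}(t)=(-1)^{k-1}(k-1)!\,\mu((t,\infty))$; we use this formula also at the jumps. So $g$ determines $\mu$, and we write $\mu=\mu_g$. If $\mu_g$ has finite support, then we call $g$ a {\it spline}, and the points of $\supp\mu_g$ its {\it knots}. Splines are thus the compactly supported $C^{k-2}$ piecewise polynomials of degree $<k$.

As is well known, a measure $\mu$ on $I$ is nonnegative on $\M_k$ if and only if it annihilates the polynomials of degree $<k$ and its kernel is nonnegative. Necessity is clear. Sufficiency follows from Taylor's formula for smooth $\varphi\in\M_k$, and then for all $\varphi\in\M_k$ by taking Bernstein polynomials. Therefore the Hahn--Banach theorem gives
\begin{equation}\label{dual}
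d_{k,N}(f)=\max_h\bigl(-\mu_h(f)\bigr),
\end{equation}
where $h$ runs over the nonnegative splines with $\|\mu_h\|\le1$ that have at most $N$ knots, all in $I$. The maximum is attained, since these measures form a weak$^*$ compact set.

Let $V(u)$ be the number of sign changes of a function $u$. Let $V(\mu)$ be the supremum of those $n$ for which there are points $x_0<\dots<x_n$ lying alternately in $\supp\mu^+$ and in $\supp\mu^-$. By Rolle's theorem, $V(u')\ge V(u)+1$ for a compactly supported Lipschitz function $u\not\equiv0$. In the same way $V(\mu_g)\ge V(g^{(k-1)})+1$ for a kernel $g\not\equiv0$. Hence
\begin{equation}\label{rolle}
V(\mu_g)\ge V(g^{(j)})+k-j,\qquad0\le j<k.
\end{equation}

\begin{lemma}\label{count}
Let $g$ be a kernel with $\supp g=[a,b]$, and let $g=g'=0$ at $l\ge0$ given points of $(a,b)$. Then $V(\mu_g)\ge k+2l$. The inequality is strict if $g$ has another zero in $(a,b)$, or takes both signs.
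\end{lemma}
\begin{proof}
The given points divide $(a,b)$ into $l+1$ gaps, and $g=g'=0$ at the ends of each. So in every gap $g'$ changes sign at least once, and $g''$ at least twice. If $g$ has a zero in the gap, then these numbers are at least two and three. If $g''$ changes sign exactly twice in a gap, then its first and last signs there are the sign of $g$. So if $g$ has opposite signs in two adjacent gaps of this kind, then $g''$ has one more sign change. Thus $V(g'')\ge2l+2$, with strict inequality in the two stated cases, and we apply \eqref{rolle}.
\end{proof}

We call a spline $g$ {\it elementary}, with {\it zeros} $z_1<\dots<z_M$, $M\ge0$, if it has exactly $k+2M+1$ knots $x_0<\dots<x_n$, $n=k+2M$, vanishes at the points $z_j\in(x_0,x_n)$, and is positive elsewhere in $(x_0,x_n)$. For $M=0$ these are the positive multiples of B-splines.

\begin{lemma}\label{elem}
If $g$ is elementary, then $(-1)^{n-i}\mu_g\{x_i\}>0$, $0\le i\le n$, and
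\begin{equation}\label{inter}
x_{2j}<z_j<x_{2j+k-2},\qquad1\le j\le M.
\end{equation}
Conversely, if $T=\{x_0<\dots<x_n\}$, $n=k+2M$, and $Z=\{z_1<\dots<z_M\}$ satisfy \eqref{inter}, then there is an elementary spline with knots $T$ and zeros $Z$.
\end{lemma}
\begin{proof}
The signs of $\mu_g$ alternate by Lemma \ref{count}, and the last one is positive since $g\ge0$. We saw that $g''$ changes sign at least $2j$ times in $(x_0,z_j)$. As $g$ vanishes to the left of $x_0$, differentiation does not decrease this number. So the step function $g^{(k-1)}$ has at least $2j$ jumps in $(x_0,z_j)$, that is, $x_{2j}<z_j$. The other inequality is symmetric.

Conversely, assume \eqref{inter}, and put $z_0:=x_0$ and $z_{M+1}:=x_n$. An interval $[a,b]\subset[x_0,x_n]$ with exactly $l$ points of $Z$ in its interior lies in some $[z_i,z_{i+l+1}]$. By \eqref{inter}, its points of $T$ are among $x_{2i},\dots,x_{2i+2l+k}$. The first of these is missing unless $a=x_0$, and the last is missing unless $b=x_n$. Thus
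\begin{equation}\label{knots}
|T\cap[a,b]|\le k+2l-1+|\{a,b\}\cap\{x_0,x_n\}|.
\end{equation}
Let $S(T,Z)$ be the space of splines $h$ with knots in $T$, such that $h=h'=0$ on $Z$. Its dimension is at least $|T|-k-2M=1$. Let $0\ne h\in S(T,Z)$, and let $[a,b]$ be a component of $\supp h$. The restriction of $h$ to $[a,b]$, extended by zero, is a spline. By Lemma \ref{count} it has at least $k+2l+1$ knots. So \eqref{knots} gives $[a,b]=[x_0,x_n]$, and the second part of Lemma \ref{count} shows that $h$ or $-h$ is elementary.
\end{proof}

We record a consequence of \eqref{inter} and \eqref{knots}. For an elementary spline with knots $T$ and zeros $Z$, and every closed interval $J$,
\begin{equation}\label{both}
2|Z\cap J|-k+1\le|T\cap J|\le2|Z\cap J|+k+1.
\end{equation}

For $M=0$ the next lemma is knot insertion for B-splines (see \cite{P2} and \cite{Bo}).
\begin{lemma}\label{insert}
Let $g$ be elementary, with knots $T$ and zeros $Z$, and let $T'\supset T$ be finite. Then $g$ is a finite sum of elementary splines $h$, such that the knots of $h$ are all the points of $T'\cap\supp h$, and the zeros of $h$ are all the points of $Z$ in the interior of $\supp h$.
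\end{lemma}
\begin{proof}
By induction on the number of points of $T'\setminus T$ in $\supp g$, it suffices to consider $T'=T\cup\{t\}$, where $t\in(x_0,x_n)\setminus T$. Let $[a,b]$ be a component of the support of some $h\in S(T',Z)$. By Lemma \ref{count} and \eqref{knots}, $a=x_0$ or $b=x_n$. If only one of these equalities holds, then $[a,b]$ contains exactly $k+2l+1$ points of $T'$, all of them knots, and the restriction of $h$ or of $-h$ to $[a,b]$ is elementary.

Since $\dim S(T',Z)\ge2$, this space contains $h_1\ne0$ for which $x_n$ is not a knot, and $h_2\ne0$ for which $x_0$ is not a knot. By the above, the support of $h_1$ is a single interval that begins at $x_0$, and the support of $h_2$ is a single interval that ends at $x_n$. After a change of sign if necessary, both are of the required form. Choose $a_1$ and $a_2$ so that neither $x_0$ nor $x_n$ is a knot of $g-a_1h_1-a_2h_2$. The support of this spline can have no component, so $g=a_1h_1+a_2h_2$. Comparing the signs near $x_0$ and near $x_n$, we get $a_1,a_2>0$.
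\end{proof}

\section{Auxiliary lemmas}
Existence and alternation properties of best $k$-monotone approximations are known from the work of Zwick \cite{Z} and Brown \cite{Br}. For completeness we prove the version that we need.
\begin{lemma}\label{alt}
Let $f\in C(I)$ and $d:=d_k(f)>0$. There are $\varphi\in\M_k$ with $\|f-\varphi\|=d$, and an elementary spline $g$ with knots $x_0<\dots<x_n$ in $I$ and zeros $Z$, such that
\begin{equation}\label{e}
(f-\varphi)(x_i)=(-1)^{n-i+1}d,\qquad0\le i\le n,
\end{equation}
and $\mu_h(\varphi)=0$ for every spline $h$ that is supported in $[x_0,x_n]$ and vanishes on $Z$. In particular,
\begin{equation}\label{ext}
\mu_g(f)=-d\,\|\mu_g\|.
\end{equation}
\end{lemma}
\begin{proof}
A minimizing sequence has a cluster point in the topology of pointwise convergence, and this cluster point is $k$-monotone and within $d$ of $f$. Its $(k-2)$nd derivative is convex in $(0,1)$, so it is monotone near each end of $(0,1)$. Redefining it at $0$ and $1$ by continuity, we obtain $\varphi$.

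By the Hahn--Banach theorem there is a measure $\lambda$ on $I$, nonnegative on $\M_k$, with $\|\lambda\|=1$ and $\lambda(f)=-d$. Since $\lambda(f-\varphi)\ge-d$ and $\lambda(\varphi)\ge0$, both inequalities are equalities. So $f-\varphi=\mp d$ on $\supp\lambda^\pm$. These compact sets are therefore disjoint, and $V(\lambda)<\infty$. Let $G\ge0$ be the kernel of $\lambda$. By \eqref{rolle}, $V(G')<\infty$, so $\{G>0\}$ has finitely many components.

Let $\sigma\ge0$ be the measure $\varphi^{(k)}/(k-1)!$ on $(0,1)$. For compact $K\subset(0,1)$, put $\varphi_K(x):=\int_K(x-t)_+^{k-1}d\sigma(t)$. Then $\varphi-\varphi_K\in\M_k$, whence $\int_KG\,d\sigma=\lambda(\varphi_K)\le\lambda(\varphi)=0$. Thus $G=0$ on $\supp\sigma$.

Call $x_0<\dots<x_n$, $n=k+2M$, a {\it chain} if \eqref{e} holds and $(x_0,x_n)$ contains at most $M$ points of $\supp\sigma$. Chains exist. Indeed, take a component $[a,b]$ of $\supp G$, and let $M$ be the number of zeros of $G$ in $(a,b)$. By Lemma \ref{count}, $\lambda$ changes sign at least $k+2M$ times in $[a,b]$, and its last sign there is positive since $G\ge0$.

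Choose a chain with the least $M$. For $1\le j\le M$, neither $x_0,\dots,x_{k+2j-2}$ nor $x_{2j},\dots,x_n$ is a chain. So $(x_0,x_{k+2j-2})$ contains at least $j$ points of $\supp\sigma$, and $(x_{2j},x_n)$ contains at least $M-j+1$ of them. Hence $Z:=(x_0,x_n)\cap\supp\sigma$ has exactly $M$ points, and \eqref{inter} holds. Take $g$ from Lemma \ref{elem}. On $[x_0,x_n]$, $\varphi$ is a polynomial of degree $<k$ plus $\sum_{z\in Z}\sigma\{z\}(x-z)_+^{k-1}$, so that $\mu_h(\varphi)=\sum_{z\in Z}\sigma\{z\}h(z)=0$. Now \eqref{ext} follows from \eqref{e} and the signs of $\mu_g$.
\end{proof}

Put $w(x):=\min\{x,1-x\}$.
\begin{lemma}\label{flat}
Let $f$ be a bounded function on $I$ that satisfies \eqref{hu}. Let $0<\tau\le1/4$, $x\in(0,1)$ and $J:=[x-\tau w(x),x+\tau w(x)]$. Then there is a polynomial $p$ of degree $<k-1$, such that
\[
\|f-p\|_J\le c\,(\ep+\tau^{k-1}\|f\|).
\]
\end{lemma}
\begin{proof}
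Write $w:=w(x)$ and $\ell:=\tau w$, fix $t\in J$, and set
\[
u_i:=x+\ell+\frac{i\ell}k,\quad1\le i<k,\qquad v_i^\pm:=x\pm\Bigl(\frac w2+\frac{iw}{2k}\Bigr),\quad1\le i\le k.
\]
The points $t$, $u_i$ and $v_i^\pm$ lie in $I$, at mutual distances at least $\ell/k$. Let $A$ consist of $k-1$ of them, and let $y<y'$ be two others. In the identity
\[
[A,y';f]-[A,y;f]=(y'-y)[A,y,y';f],
\]
the left-hand side shows that the coefficients of the values of $f$ are bounded by $c\ell^{1-k}$. So by \eqref{hu} this expression is at least $-c\ep\ell^{1-k}$. Replacing the points one at a time, we obtain
\[
[v_1^-,\dots,v_k^-;f]-c\ep\ell^{1-k}\le[t,u_1,\dots,u_{k-1};f]\le[v_1^+,\dots,v_k^+;f]+c\ep\ell^{1-k}.
\]
The two outer divided differences are bounded by $c\|f\|w^{1-k}$. If $p$ interpolates $f$ at the points $u_i$, then
\[
|f(t)-p(t)|=\bigl|[t,u_1,\dots,u_{k-1};f]\bigr|\prod_{i=1}^{k-1}|t-u_i|\le c\,(\ep+\tau^{k-1}\|f\|).\qedhere
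\]
\end{proof}

We quote the theorem of Schoenberg and Whitney \cite{SW}, in the form with repeated knots (see \cite{KZ}).
\begin{lemma}\label{sw}
Let $\xi_1\le\dots\le\xi_s$, with no value taken more than $k-1$ times. Put $v_j(x):=x^{j-1}$, $1\le j\le k$, and $v_{k+j}(x):=[\xi_1,\dots,\xi_j;(x-\cdot)_+^{k-1}]$, $1\le j\le s$. If $y_1<\dots<y_{k+s}$, then $\det(v_j(y_i))\ge0$. The determinant is positive if $y_i<\xi_i<y_{i+k}$, $1\le i\le s$.
\end{lemma}
Note that for distinct $\xi_j$, replacing every $v_{k+j}$ by $(x-\xi_j)_+^{k-1}$ multiplies the determinant by a positive number. Below, $\delta_x$ is the unit mass at $x$.

\begin{lemma}\label{pair}
Let $0\le2m\le k-2$. There is $\theta=\theta(k)>0$ with the following property. Suppose that $(x-R,x+R)$ contains at most $m$ points of a finite set $Z$, that $0<|y-x|\le\theta R$, and that $\kappa\in\{-1,1\}$. Then there is a spline $h\ge0$ with at most $k+2m+1$ knots, supported in $[x-R,x+R]$ and vanishing on $Z$, such that
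\[
\|\mu_h-\kappa(\delta_y-\delta_x)\|\le1.
\]
\end{lemma}
\begin{proof}
One of the sets $\{t:3^{-i-1}R<|t-x|<3^{-i}R\}$, $0\le i\le m$, misses $Z$. After a translation and a dilation we may assume that $x=0$, $|y|\le3^{m+1}\theta$, $R\ge3$, and that $Z\cap(-3,3)$ consists of $l\le m$ points of $[-1,1]$. Let $\xi_1\le\dots\le\xi_{2l}$ be these points, each taken twice, and let $v_1,\dots,v_n$, $n:=k+2l$, be as in Lemma \ref{sw}.

Let $p\in\{2l,2l+1\}$ and $q:=n-1-p$, so that $q\ge k-2\ge2l$. Fix a set $Y$ of $p$ points in $(-3,-2)$ and $q$ points in $(2,3)$, depending only on $p$ and $q$. Enumerate $Y\cup\{0,y\}$ as $y_0<\dots<y_n$, and define a measure $\mu$ by
\[
\mu(F):=\det\bigl(v_1(y_i),\dots,v_n(y_i),F(y_i)\bigr)_{i=0}^n=\sum_{i=0}^n(-1)^{n-i}D_iF(y_i).
\]
It annihilates all $v_j$, so its kernel vanishes on $Z$. The kernel is nonnegative at every $t\notin Z$. To see this, approximate the $\xi_j$ by distinct points, and apply Lemma \ref{sw} to these points together with $t$. An even number of them exceed $t$, so moving the column $F=(\cdot-t)_+^{k-1}$ to its place does not change the sign.

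Since $2l\le k-2$, the $v_j$ are jointly continuous in their argument and in the $\xi_i$. Let $D$ be the determinant of Lemma \ref{sw} at the $n$ points of $Y\cup\{0\}$. As $p,q\ge2l$, it is positive for all $-1\le\xi_1\le\dots\le\xi_{2l}\le1$, and so $D\ge c$ by compactness. Let $y\to0$. Then, uniformly in the $\xi_i$, the minors $D_i$ with $y_i\in Y$ tend to $0$, and the other two tend to $D$. Hence, for small $\theta$,
\[
\bigl\|\mu/D-(-1)^q(\delta_{y_{p+1}}-\delta_{y_p})\bigr\|\le1,\qquad\{y_p,y_{p+1}\}=\{0,y\}.
\]
Both parities of $q$ are available, and for one of them the kernel of $\mu/D$ is the required spline.
\end{proof}

\begin{lemma}\label{equi}
If $f\in C(I)$, then $d_{k,k+1}(f)\le c\,\omega_k^-(f)$.
\end{lemma}
\begin{proof}
We begin with a remark on bounded sequences $a$ with $\Delta^ka\ge0$. If $a$ is defined on the integers $i\le0$, then it is nondecreasing. Indeed, if $j\ge1$ and $\Delta^ja$ is nondecreasing, then a negative value of $\Delta^ja$ would make $\Delta^{j-1}a$ unbounded. By reflection, if $a$ is defined for $i\ge0$, then $(-1)^ka$ is nonincreasing. If $a$ is defined on $\mathbb Z$, then the same reasoning gives $\Delta^{k-1}a=0$, so $a$ is constant.

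Let $d_{k,k+1}(f)=1$, and let the maximum in \eqref{dual} be attained at the knots $x_0<\dots<x_k$. Subtracting a polynomial of degree $<k$, we may assume that $f(x_i)=(-1)^{k-i+1}$. Then $|f|\le1$ on $[x_0,x_k]$. Otherwise we could exchange a point where $|f|>1$ for the neighboring knot at which $f$ has the same sign, and increase the maximum. Map $[x_0,x_k]$ onto $I$.

Thus, if the lemma is false, then there are $f_\nu\in C(I)$ and points $0=x_{0,\nu}<\dots<x_{k,\nu}=1$, such that
\[
\|f_\nu\|\le1,\qquad f_\nu(x_{i,\nu})=(-1)^{k-i+1},\qquad\omega_k^-(f_\nu)\to0,\qquad x_{i,\nu}\to x_i^*.
\]
If $x_{k-1}^*=1$, then a subsequential limit $a(i)$ of $f_\nu(1+i(1-x_{k-1,\nu}))$, $i\le0$, has $a(-1)=1$ and $a(0)=-1$, contrary to the remark. Hence $x_{k-1}^*<1$, and similarly $x_1^*>0$. Next, if $y_\nu$ and $y_\nu'$ tend to the same point of $(0,1)$, then every subsequential limit of $f_\nu(y_\nu+i|y_\nu'-y_\nu|)$, $i\in\mathbb Z$, is constant. So $f_\nu(y_\nu)-f_\nu(y_\nu')\to0$.

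It follows that the $x_i^*$ are distinct, and that for $0<i<k$ we have $(-1)^{k-i+1}f_\nu\ge1/2$ in a fixed neighborhood of $x_i^*$, for all large $\nu$. Choose rational points $t_1<\dots<t_{k-1}$ of $(0,1)$ in these neighborhoods. Then
\[
\limsup_{\nu\to\infty}\,[0,t_1,\dots,t_{k-1},1;f_\nu]<0.
\]
But by Lemma \ref{insert} with $Z=\emptyset$, this divided difference is a fixed positive combination of $k$th differences on a uniform grid. This contradicts $\omega_k^-(f_\nu)\to0$.
\end{proof}

\section{Proofs of the positive results}
We may assume that $d:=d_k(f)>0$. Take $\varphi$ and $g$ from Lemma \ref{alt}. Let $T=\{x_0,\dots,x_n\}$ be the knots and $Z=\{z_1,\dots,z_M\}$ the zeros of $g$, and put $\mu:=\mu_g$ and $e:=f-\varphi$. In view of \eqref{dual} and \eqref{ext}, the task is to split $g$ into simpler nonnegative splines, while controlling the sum of the norms of their measures.

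\begin{proof}[Proof of Theorem $\ref{T1}$]
For $k=3$, \eqref{inter} reads $x_{2j}<z_j<x_{2j+1}$. Put $z_0:=x_0$ and $z_{M+1}:=x_n$, and let $g_j$, $0\le j\le M$, be equal to $g$ on $[z_j,z_{j+1}]$ and to zero elsewhere. Then $g_j\in C^1$, so $g_j$ is a nonnegative spline with the four knots $z_j$, $x_{2j+1}$, $x_{2j+2}$, $z_{j+1}$.

Let $2a_i$ be the value of $g''$ on $(x_i,x_{i+1})$, $0\le i\le2M+2$. Since $V(g'')\ge2M+2$, the $a_i$ alternate in sign. Hence
\[
\|\mu\|=2\sum_{i=0}^{2M+2}|a_i|\qquad\text{and}\qquad\|\mu_{g_j}\|=2\bigl(|a_{2j}|+|a_{2j+1}|+|a_{2j+2}|\bigr).
\]
Therefore,
\[
d\|\mu\|=-\sum_{j=0}^M\mu_{g_j}(f)\le d_{3,4}(f)\sum_{j=0}^M\|\mu_{g_j}\|\le2\,d_{3,4}(f)\|\mu\|.\qedhere
\]
\end{proof}

For $k\ge4$, cutting $g$ at a zero destroys its smoothness. Instead we distinguish between intervals that contain few zeros, and clusters of zeros, which force $g$ to be flat. Such a distinction is made for the extrema of a function in comonotone approximation, see \cite[Sections 4 and 5]{LS}.

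\begin{proof}[Proof of Theorems $\ref{T2}$ and $\ref{T3}$]
Let $0\le2m\le k-2$, and put
\[
r:=\min\{2m+2,k-1\},\qquad\ep:=d_{k,k+2m+1}(f).
\]
We prove that
\begin{equation}\label{goal}
d\le c\,\ep^{\frac r{k-1}}\,\|f\|^{1-\frac r{k-1}}.
\end{equation}
For $m=\lfloor k/2\rfloor-1$ we have $r=k-1$ and $k+2m+1=N_k$, so \eqref{goal} gives \eqref{main} for $N\ge N_k$. For $N<N_k$ take $m=\lfloor(N-k-1)/2\rfloor$. Then $r/(k-1)=\alpha$ and $\ep\le d_{k,N}(f)$. Subtracting a polynomial of degree $<k$ changes neither $d$ nor $\ep$, so \eqref{goal} and Whitney's inequality give Theorem \ref{T3}.

Let $\|f\|=1$. Then $0<\ep\le d\le1$ and $\|\varphi\|\le2$. We may assume that $d>c_1\ep$, where $c_1\ge3$ is chosen in Step 1, since otherwise \eqref{goal} is clear. Put $\tau:=\frac14\ep^{1/(k-1)}$. For $x\in[x_0,x_n]$, let $\rho_0(x)$ be the largest $R\ge0$ such that $(x-R,x+R)$ lies in $(x_0,x_n)$ and contains at most $m$ points of $Z$. Set
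\[
\rho(x):=\max\{\rho_0(x),\tau w(x)\},\qquad J_x:=[x-\rho(x),x+\rho(x)]\subset I.
\]
The function $\rho$ is positive in $(x_0,x_n)$, and $|\rho(x)-\rho(y)|\le|x-y|$.

\smallskip
{\it Step 1. The knots are separated.} We show that for some $\gamma_0=\gamma_0(k)>0$,
\begin{equation}\label{sep}
|x-y|\ge\gamma_0\rho(x),\qquad x,y\in T,\quad x\ne y.
\end{equation}
It suffices to consider adjacent knots, for which $|e(x)-e(y)|=2d$.

Suppose that $|x-y|\le\theta\rho_0(x)$. Take $h$ from Lemma \ref{pair}, with $R=\rho_0(x)$ and with $\kappa(e(y)-e(x))=-2d$. Then $\|\mu_h\|\le3$, and $\mu_h(\varphi)=0$ by Lemma \ref{alt}. Hence
\[
-3\ep\le\mu_h(f)=\mu_h(e)\le-2d+d,
\]
which contradicts $d>3\ep$.

Suppose that $|x-y|\le\gamma_0\tau w(x)$, where $\gamma_0\le\min\{1,\theta\}$. By Lemma \ref{flat}, applied to $f$ and to $\varphi$, the function $e$ is within $c\ep$ of a polynomial of degree $<k-1$ on $[x-\tau w(x),x+\tau w(x)]$. This polynomial is bounded there by $cd$, so Markov's inequality yields $2d\le c\ep+c\gamma_0d$. For small $\gamma_0$ and large $c_1$ this contradicts $d>c_1\ep$, and \eqref{sep} follows.

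As a consequence,
\begin{equation}\label{few}
|Z\cap J_x|\le c_2,\qquad x\in(x_0,x_n),
\end{equation}
with an integer $c_2$. Indeed, if $\rho(x)=\rho_0(x)$, then $|Z\cap J_x|\le m+2$. Otherwise $\rho(x)=\tau w(x)$, and $w\ge w(x)/2$ on $J_x$. So by \eqref{sep} the knots in $J_x$ are at least $\gamma_0\rho(x)/2$ apart, and \eqref{few} follows from \eqref{both}.

\smallskip
{\it Step 2. The decomposition.} Let
\[
U_j:=\{x\in[x_0,x_n]:|x-z_j|\le\rho(z_j)/2\},\qquad1\le j\le M.
\]
On $U_j$ we have $\rho(z_j)/2\le\rho\le3\rho(z_j)/2$. Fix $\gamma=\gamma(k)\le\min\{\gamma_0,1/2\}$ such that $\lfloor1/(14\gamma)\rfloor>2c_2+k+1$. Let $T'$ be a maximal set with $T\subset T'\subset T\cup\bigcup_jU_j$ and
\begin{equation}\label{sep2}
|x-y|\ge\gamma\max\{\rho(x),\rho(y)\},\qquad x,y\in T',\quad x\ne y.
\end{equation}
Each $U_j$ contains at most $2/\gamma+1$ points of $T'$. By maximality, for every $u\in U_j$ there is $y\in T'$ with $|u-y|\le\gamma(\rho(u)+|u-y|)$, and hence with $|u-y|\le3\gamma\rho(z_j)$.

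Write $g=\sum h$ according to Lemma \ref{insert}. We claim that a summand $h$ which has the zero $z_j$ is supported in $J_{z_j}$. If not, then $\supp h$ contains a closed interval of length $\rho(z_j)/2$ with an endpoint at $z_j$. This interval lies in $U_j$, so it contains at least $\lfloor1/(14\gamma)\rfloor$ points of $T'$, and they are all knots of $h$. But by \eqref{few}, and by \eqref{both} for $h$, it contains at most $2c_2+k+1$ knots of $h$. This proves the claim.

It follows that every summand satisfies
\begin{equation}\label{piece}
\mu_h(f)\ge-c\ep\|\mu_h\|.
\end{equation}
Indeed, if $h$ has at most $m$ zeros, then it has at most $k+2m+1$ knots, and we use \eqref{dual}. Otherwise $h$ is supported in some $J_{z_j}$ with more than $m$ points of $Z$ in its interior. Then $\rho(z_j)=\tau w(z_j)$, and Lemma \ref{flat} gives $|\mu_h(f)|=|\mu_h(f-p)|\le c\ep\|\mu_h\|$.

\smallskip
{\it Step 3. The norms of the summands.} We show that
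\begin{equation}\label{cost}
\sum_h\|\mu_h\|\le c\,\tau^{r+1-k}\|\mu\|.
\end{equation}
All nonzero numbers $\mu_h\{x_0\}$ have the same sign, and so do all nonzero $\mu_h\{x_n\}$. So these two knots contribute at most $\|\mu\|$.

Let $y$ be any other point of $T'$. By \eqref{sep2}, each $h$ is a nonnegative polynomial of degree $<k$ on $[y-\gamma\rho(y),y]$ and on $[y,y+\gamma\rho(y)]$. The equivalence of norms on polynomials gives $|\mu_h\{y\}|\le c\rho(y)^{-k}\int_{J_y}h$. Summing over $h$, we get
\[
\sum_h|\mu_h\{y\}|\le c\rho(y)^{1-k}\|g\|_{J_y}.
\]
Since $\rho(y)\ge\rho_0(y)$, the interval $J_y$ contains $x_0$, or $x_n$, or $m+1$ points of $Z$. In each case $g$ has at least $r$ zeros in $J_y$, counting multiplicities, so that $\|g\|_{J_y}\le c\rho(y)^r\|g^{(r)}\|_{J_y\cap(0,1)}$. Also, $\tau w(t)\le2\rho(y)$ for $t\in J_y$. Define on $(0,1)$
\[
H_0(t):=t^{r+1-k}g^{(r)}(t),\qquad H_1(t):=(1-t)^{r+1-k}g^{(r)}(t),
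\]
and let both functions vanish at $0$ and $1$. As $r+1-k\le0$, we obtain
\begin{equation}\label{local}
\sum_h|\mu_h\{y\}|\le c\,\tau^{r+1-k}\bigl(\|H_0\|_{J_y}+\|H_1\|_{J_y}\bigr).
\end{equation}
By \eqref{ker}, $H_0$ and $H_1$ are, up to constant factors,
\[
\int_{x\le t}\Bigl(\frac{t-x}t\Bigr)^{k-1-r}d\mu(x)\qquad\text{and}\qquad\int_{x>t}\Bigl(\frac{x-t}{1-t}\Bigr)^{k-1-r}d\mu(x).
\]
For fixed $x\in I$, each integrand, extended by zero, is a monotone function of $t\in(0,1)$ with values in $[0,1]$. Hence the uniform norms and the total variations of $H_0$ and $H_1$ are at most $c\|\mu\|$.

It remains to sum \eqref{local} over $y$. For this purpose put $z_j:=0$ for $j\le0$ and $z_j:=1$ for $j>M$, and let $L:=c_2+k$ and $K_j:=[z_{j-L},z_{j+L}]$, $0\le j\le M$. If $z_j\le y<z_{j+1}$, then $J_y\subset K_j$ by \eqref{few}. For each $j$ there are at most $c$ such points $y$. For the points of $T$ this follows from \eqref{both}, and by \eqref{few} the others lie in the sets $U_i$ with $|i-j|\le c_2$.

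If $L<j\le M-L$, then $g'$ changes sign at least $4L-1$ times in $K_j$, so $g^{(r)}$ takes both signs there. Hence $\|H_i\|_{K_j}$ is at most the variation of $H_i$ on $K_j$, $i=0,1$. These intervals $K_j$ cover no point more than $2L+1$ times, and there are at most $2L+1$ other indices $j$. Thus
\[
\sum_{j=0}^M\bigl(\|H_0\|_{K_j}+\|H_1\|_{K_j}\bigr)\le c\|\mu\|,
\]
and \eqref{cost} is proved.

Now \eqref{ext}, \eqref{piece} and \eqref{cost} give
\[
d\|\mu\|=-\sum_h\mu_h(f)\le c\,\ep\,\tau^{r+1-k}\|\mu\|\le c\,\ep^{\frac r{k-1}}\|\mu\|,
\]
which is \eqref{goal}.

\smallskip
{\it Step 4. Arbitrary functions.} Let $f$, $\Omega$ and $\ep$ be as in the second part of Theorem \ref{T2}. Then \eqref{hu} holds in $\Omega$. Given $x\in\Omega$, apply it to a variable point near $x$ and $k$ fixed points. If the fixed points are all to the left of $x$, then we get a lower bound for $f$ near $x$. If exactly one is to the right, then we get an upper bound. So $f$ is locally bounded.

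By Lemma \ref{flat}, used on a compact subinterval with small $\tau$, every point of $\Omega$ has a neighborhood in which the oscillation of $f$ is at most $c\ep$. A partition of unity gives a continuous $\tilde f$ with $|f-\tilde f|\le c\ep$ on $\Omega$. Applying \eqref{main} to $\tilde f$, we find on each compact subinterval a $k$-monotone function within $c\ep$ of $f$. Let these subintervals exhaust $\Omega$, and take a pointwise cluster point.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T4}$]
Combine Lemma \ref{equi} with Theorem \ref{T1} if $k=3$, and with Theorem \ref{T3} for $N=k+1$ if $k\ge4$.
\end{proof}

\section{Counterexamples}
The quantities $d_k$, $d_{k,N}$ and $\omega_k$ are invariant under increasing affine changes of the variable, so we may work on any compact interval.

\begin{proof}[Proof of Theorem $\ref{N2}$]
Let $m:=\lfloor(N-k-1)/2\rfloor$. Then $N\le k+2m+2$, $2m+2\le k-2$ and $\alpha=(2m+2)/(k-1)$. A polynomial $p\not\equiv0$ of degree $\le2m$ that is nonnegative on $\R$ cannot vanish at $m+1$ points. By compactness there is $\eta>0$ such that
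\[
\Lambda(p):=\sum_{i=0}^mp(i)-\eta\,p(m+1)>0
\]
for all such $p$. For $m=0$ we may take $\eta=1/2$. Put
\[
F(x):=\sum_{i=0}^m(x-i)_+^{k-1}-\eta\,(x-m-1)_+^{k-1},
\]
so that $\mu_h(F)=\Lambda(h)$ for every kernel $h$. We claim that
\begin{equation}\label{claim}
\Lambda(h)\ge-c\|\mu_h\|
\end{equation}
for every spline $h\ge0$ with at most $k+2m+2$ knots in $\R$.

If not, then there are such splines $h_\nu$ with $\|h_\nu\|_{[0,m+1]}=1$, $\Lambda(h_\nu)<0$ and $\|\mu_{h_\nu}\|\to0$. Then $h_\nu^{(k-1)}\to0$ uniformly on $\R$. So a subsequence converges locally uniformly, together with its derivatives of orders $\le k-2$, to a polynomial $p\ge0$, $p\not\equiv0$, of some degree $s\le k-2$. Since $\Lambda(p)\le0$ and $s$ is even, we have $s\ge2m+2$. For a large $B$, and $h=h_\nu$ far enough in the subsequence,
\[
(-1)^jh^{(j)}(-B)>0\quad\text{and}\quad h^{(j)}(B)>0,\qquad0\le j\le s.
\]
If $u\in C^1$ vanishes near $-\infty$ and $u(-B)u'(-B)<0$, then by Rolle's theorem $u'$ has at least one more sign change in $(-\infty,-B]$ than $u$. Hence $h^{(s)}$ changes sign at least $s$ times in $(-\infty,-B]$, and by symmetry at least $s$ times in $[B,\infty)$. By \eqref{rolle},
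\[
V(\mu_h)\ge2s+k-s\ge k+2m+2.
\]
So $h$ has at least $k+2m+3$ knots. This contradiction proves \eqref{claim}.

Let $R\ge2m+2$, and let $F_R$ be the restriction of $F$ to $[-R,R]$. By \eqref{dual}, \eqref{claim} and the definition of $F$,
\begin{equation}\label{up}
d_{k,N}(F_R)\le c\qquad\text{and}\qquad\omega_k(F_R)\le cR^{k-1}.
\end{equation}
Fix an infinitely differentiable $\chi\ge0$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$, and set
\[
G(t):=\chi(t/R)\prod_{i=0}^m(t-i)^2.
\]
This is the kernel of the measure $(-1)^kG^{(k)}(x)\,dx/(k-1)!$ on $[-R,R]$. By Leibniz's rule $\|\mu_G\|\le cR^{2m+3-k}$, while $\mu_G(F)=\Lambda(G)=-\eta\,((m+1)!)^2$. As $G\ge0$,
\begin{equation}\label{low}
d_k(F_R)\ge-\frac{\mu_G(F)}{\|\mu_G\|}\ge cR^{k-2m-3}.
\end{equation}
Take $R:=(2m+2)\ep^{-1/(k-1)}$. By \eqref{up} and \eqref{low}, a small constant multiple of $R^{1-k}F_R$ has the required properties.
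\end{proof}

\begin{proof}[Proof of Theorem $\ref{N1}$]
Let $M\ge2$ be an integer and $0<b<1/2$. We work on $[0,M]$. Let $u$ be the continuous $1$-periodic function with
\[
u(0)=u(1)=0,\qquad u(b)=-1,\qquad u(1-b)=1,
\]
which is linear between these points. For $K>0$ put
\[
\psi(x):=\sum_{j=1}^{M-1}(x-j)_+^2,\qquad f_K:=u+K\psi.
\]
Each of the measures
\[
\mu_j:=\delta_{j+b}-\delta_{j+1-b}+(1-2b)(\delta_{j+1}-\delta_j),\qquad0\le j<M,
\]
is a positive multiple of a third divided difference, and $\mu_j(f_K)=\mu_j(u)=-2$. In their sum the masses at $1,\dots,M-1$ cancel, so its norm is at most $2M+2$. Hence
\begin{equation}\label{low3}
d_3(f_K)\ge\frac M{M+1}.
\end{equation}

We claim that $d_{3,4}(f_K)\le\frac12+2b$ for large $K$. Otherwise, by \eqref{dual}, along a sequence $K\to\infty$ there are measures $\lambda_K$ on at most four points, nonnegative on $\M_3$, with $\|\lambda_K\|\le1$ and $\lambda_K(f_K)<-\frac12-2b$. Since $\psi$ is $3$-monotone and $|u|\le1$,
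\[
\lambda_K(u)<-\tfrac12-2b\qquad\text{and}\qquad0\le\lambda_K(\psi)\le1/K.
\]
A weak$^*$ limit point $\lambda$ of these measures has $\|\lambda\|\le1$, $\lambda(u)\le-\frac12-2b$ and $\lambda(\psi)=0$. It is nonzero, is supported on at most four points, and is nonnegative on $\M_3$. So its kernel is a positive multiple of a B-spline. This kernel vanishes at $1,\dots,M-1$, because $\lambda(\psi)=0$. Hence $\lambda$ is supported in some $[j,j+1]$. On this interval $u$ is within $\frac12+b$ of the linear function $x-j-\frac12$, so $|\lambda(u)|\le\frac12+b$, a contradiction.

The claim and \eqref{low3} prove the theorem if $M$ is large and $b$ is small.
\end{proof}

\end{document}
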